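\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true, allcolors=black]{hyperref}
\renewcommand{\baselinestretch}{1.1}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bR}{\mathbb{R}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}

\title[Lattice cohomology determines a plane branch: a short proof]
{A short proof that lattice cohomology determines the embedded topological type of a plane branch}
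\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kubasch and Schefler proved that the analytic lattice cohomology of an irreducible plane curve singularity determines its embedded topological type.

We give a short proof of their theorem, which assumes only classical facts about the semigroup of values. The semigroup is rebuilt one integer at a time from the delta invariant and the graded rank of the kernel of $U$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Context}
\emph{Lattice cohomology} goes back to N\'emethi's work on links of normal surface singularities \cite{N08}. The version for reduced curve germs is due to \'Agoston and N\'emethi \cite{AN}. It assigns to a germ $(C,o)$ a bigraded $\bZ[U]$-module $\bH^*(C,o)$ which categorifies the delta invariant. For plane curves it is linked to Heegaard Floer link homology \cite{N23}.

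For an irreducible germ, the semigroup of values defines a walk with steps $\pm1$, and the module records how the components of its sublevel sets appear and merge. It keeps the heights of these events but not their positions. To recover the semigroup, one has to recover the positions.

\subsection{Embedded topological type}
Kubasch, N\'emethi and Schefler extracted the multiplicity of a plane curve from its lattice cohomology \cite{KNS1,KNS2}. For plane branches, Kubasch and Schefler then obtained the whole topological type \cite[Theorem 3.1.1]{KS}. This is the result we reprove.

\begin{theorem}\normalfont\textbf{[Theorem \ref{thm:main}]}
\textit{Two irreducible plane curve singularities have the same embedded topological type if and only if their lattice cohomologies are isomorphic as graded $\bZ[U]$-modules.}
\end{theorem}

\noindent As in \cite{KS}, the proof is an algorithm which computes the semigroup. Ours reads only two things from the module: the delta invariant and the graded rank of $\ker U$. Irreducibility cannot be dropped, see \cite[Section 4]{KS}.

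\subsection{Relation to earlier work}
The only earlier proof we know of is the one in \cite{KS}. It isolates a range of weights in which the module has a special form and describes all sublevel sets in that range. From these it recovers an initial part of the semigroup, and it then shows that this part contains every minimal generator except possibly the last. This takes fourteen auxiliary statements \cite[3.6--3.7]{KS}. It also draws on a direct sum decomposition of the module, the multiplicity formula and the Nonpositivity Theorem of \cite{KNS1,KNS2}.

The proof below needs neither the special range of weights nor these three results. It consists of two short lemmas, one estimate (Proposition \ref{prop:gap}) and a test for whether a given integer belongs to the semigroup. The estimate and the test are the new ingredients.

Several ideas are borrowed, although we prove what we use. The link between $\ker U$ and local minima comes from \cite{KNS1,KNS2}, and the fact that the module determines the delta invariant from \cite{AN}. The plan of finding the last generator from the delta invariant, and the others from local minima, is that of \cite{KS}. Lemma \ref{lem:shift} is the inequality in the proof of \cite[Lemma 3.6.3]{KS}, with an arbitrary semigroup element in place of the multiplicity.

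\subsection{Structure of the paper}
Section 2 recalls the definition of lattice cohomology for one branch. Section 3 contains the proof, followed by an example.

\section{Lattice cohomology of irreducible curve singularities}

\subsection{}
We follow \cite{AN}. Let $(C,o)$ be an irreducible complex curve germ. The normalization embeds its local algebra $\cO$ into $\bC\{t\}$, and the \emph{semigroup of values} is
$$\cS:=\{\,\ord_t f \mid f\in\cO\setminus\{0\}\,\}\subseteq\bN=\{0,1,2,\dots\}.$$
The elements of $\bN\setminus\cS$ are the \emph{gaps}. Their number is finite and is called the \emph{delta invariant} $\delta$.

Put $\cF(\ell):=\{\,f\in\cO\mid\ord_t f\geq\ell\,\}$. The quotient $\cF(\ell)/\cF(\ell+1)$ is one-dimensional if $\ell\in\cS$ and zero otherwise. So the Hilbert function is $\mathfrak h(\ell):=\dim_\bC\cO/\cF(\ell)=\#\{\,s\in\cS\mid s<\ell\,\}$.

\begin{definition}
The \emph{weight function} is $w(\ell):=2\mathfrak h(\ell)-\ell$. We use this formula for all $\ell\in\bZ$, negative integers included. Thus $w(0)=0$ and
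\begin{equation}\label{eq:step}
w(\ell+1)-w(\ell)=\begin{cases}+1&\text{if }\ell\in\cS,\\-1&\text{if }\ell\notin\cS.\end{cases}
\end{equation}
\end{definition}

\begin{definition}
For $n\in\bZ$, let $S_n\subset\bR_{\geq0}$ consist of the points $\ell\in\bN$ with $w(\ell)\leq n$ and the unit segments joining two such points. The \emph{lattice cohomology} of $(C,o)$ is
$$\bH^0(C,o):=\bigoplus_{n\in\bZ}\bH^0_{2n},\qquad \bH^0_{2n}:=H^0(S_n,\bZ),$$
where $U:\bH^0_{2n}\to\bH^0_{2n-2}$ acts by restriction to $S_{n-1}\subseteq S_n$.
\end{definition}

\noindent Each $S_n$ is a finite union of points and compact intervals. Hence there is no higher cohomology, and $\bH^*(C,o)=\bH^0(C,o)$.

\section{The lattice cohomology of plane branches}

\subsection{}
From now on $(C,o)\subset(\bC^2,o)$ is an irreducible plane curve germ.

\begin{theorem}[Kubasch--Schefler]\label{thm:main}
The embedded topological type of $(C,o)$ and the isomorphism class of the graded $\bZ[U]$-module $\bH^0(C,o)$ determine each other.
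\end{theorem}

\subsection{Preliminaries on the semigroup of a plane branch}
Let $\beta_0<\dots<\beta_g$ be the minimal generators of $\cS$, which we simply call its generators. Set $l_i:=\gcd(\beta_0,\dots,\beta_i)$, so that $l_g=1$. Set also $n_i:=l_{i-1}/l_i$ for $1\leq i\leq g$, and $c:=2\delta$. The following classical facts are all that we use without proof.

\begin{prop}\label{prop:classical}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Two plane branches have the same embedded topological type if and only if they have the same semigroup of values.
\item For every $\ell\in\bZ$, exactly one of $\ell$ and $c-1-\ell$ lies in $\cS$.
\item We have $n_i\geq2$ for $1\leq i\leq g$, and $\beta_{i+1}>n_i\beta_i$ for $1\leq i<g$.
\item We have $c=1-\beta_0+\sum_{j=1}^g(n_j-1)\beta_j$.
\end{enumerate}
\end{prop}

\noindent For \textit{(i)} see \cite{BK} or \cite{Wall}. For \textit{(ii)--(iv)} see \cite[Proposition 1.5 and Theorem 3.2]{GP}.

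By \textit{(ii)} and \eqref{eq:step}, the functions $\ell\mapsto w(\ell)$ and $\ell\mapsto w(c-\ell)$ have the same increments. They agree at $\ell=\delta$, so
\begin{equation}\label{eq:sym}
w(c-\ell)=w(\ell)\quad\text{for all }\ell\in\bZ.
\end{equation}

\subsection{Local minima}

\begin{definition}[\cite{KNS1,KNS2}]
An integer $x$ is a \emph{local minimum} if $w(x-1)=w(x+1)=w(x)+1$, that is, if $x\in\cS$ and $x-1\notin\cS$. We write $\kappa(n)$ for the number of local minima of weight $n$.
\end{definition}

\begin{lemma}\label{lem:read}
The graded $\bZ[U]$-module $\bH^0(C,o)$ determines $\kappa$ and $\delta$. Namely,
$$\kappa(n)=\rank\ker\big(U:\bH^0_{2n}\to\bH^0_{2n-2}\big),\qquad
\sum_{n\leq N}\rank\bH^0_{2n}=N+1+\delta\quad\text{for }N\gg0.$$
\end{lemma}

\begin{proof}
The kernel is free on the components of $S_n$ which miss $S_{n-1}$. Adjacent integers have different weights, so these components are single points. They are exactly the local minima of weight $n$.

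The right endpoints of the components of $S_n$ are the $s\in\bN$ with $w(s)\leq n<w(s+1)$, that is, the elements of $\cS$ of weight $n$. So the sum counts the $s\in\cS$ with $w(s)\leq N$. Since $w(\ell)=\ell-2\delta$ for large $\ell$, for large $N$ these are the $N+1+\delta$ elements of $\cS\cap[0,N+2\delta]$.
\end{proof}

\subsection{Idea of proof of Theorem \ref{thm:main}}
Suppose that $\cS$ is known below some integer $b<\delta$. The only question is whether $b$ is a new generator. The formula for $c$ tells us whether it is the last one. Any other generator is a local minimum, so it contributes to $\kappa(w(b))$. We therefore have to exclude that $b$ is a gap while a later local minimum makes the same contribution.

After a gap $b$ the weight drops to $w(b)-1$. Starting from $b+1$, we will get close to any local minimum in $(b,\delta]$ by jumps which do not raise the weight. The first jumps have length $4$, and the remaining ones have the length of the next generator.

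\subsection{Local minima after a gap}

\begin{lemma}\label{lem:shift}
If $s\in\cS$ and $\ell\in\bZ$ satisfy $2\ell\leq c+s$, then $w(\ell)\leq w(\ell-s)$.
\end{lemma}

\begin{proof}
Put $D(u):=w(u)-w(u-s)$ for $u\in\bZ$. Since $u-s\in\cS$ implies $u\in\cS$, the function $D$ is nondecreasing by \eqref{eq:step}. Together with \eqref{eq:sym} this gives $D(\ell)\leq D(c+s-\ell)=-D(\ell)$.
\end{proof}

\noindent Below we use the convention $\gcd\{0\}=0$.

\begin{prop}\label{prop:gap}
Let $b<\delta$ be a gap, and suppose that $d:=\gcd\big(\cS\cap[0,b)\big)$ is either $0$ or at least $4$. Then $w(x)<w(b)$ for every local minimum $x\in[b,c-b]$.
\end{prop}

\begin{proof}
As $d\neq1$, some generator exceeds $b$. Let $\beta=\beta_i$ be the first one. We claim that any four consecutive integers in $(0,2\beta)$ include at most two elements of $\cS$. By Proposition \ref{prop:classical} \textit{(iii)}, each generator after $\beta_1$ is more than twice the previous one. So if $i=0$, the interval contains no elements of $\cS$ other than $\beta_0$ and possibly $\beta_1$. If $i\geq1$, an element of $\cS$ below $2\beta$ is a sum of generators from $\beta_0,\dots,\beta_i$ in which $\beta_i$ occurs at most once. It is therefore congruent to $0$ or $\beta$ modulo $d=l_{i-1}\geq4$. This proves the claim, and \eqref{eq:step} yields
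\begin{equation}\label{eq:four}
w(\ell+4)\leq w(\ell)\quad\text{whenever }0<\ell\text{ and }\ell+4\leq2\beta.
\end{equation}

By \eqref{eq:sym} we may assume that $x\leq\delta$. Also $x>b$, because $x\in\cS$. Write $x=b+1+r+k\beta$ with $k\geq0$ and $0\leq r<\beta$, and put $y:=b+1+4\lfloor(r+1)/4\rfloor$. Then
$$b+1\leq y\leq b+1+\beta\leq2\beta\qquad\text{and}\qquad x-2\leq y+k\beta\leq x+1.$$
It follows that
$$w(x)\ \leq\ w(y+k\beta)\ \leq\ w(y)\ \leq\ w(b+1)\ =\ w(b)-1.$$
The first inequality holds because $w(x\pm1)=w(x)+1$, and hence $w(x\pm2)\geq w(x)$. The second is Lemma \ref{lem:shift} with $s=\beta$, applied $k$ times; this is allowed since $2(y+k\beta)\leq2\delta+2\leq c+\beta$. The third is \eqref{eq:four}, applied along $b+1,\,b+5,\,\dots,\,y$.
\end{proof}

\subsection{The algorithm}
The input is the graded $\bZ[U]$-module $\bH^0(C,o)$ and the output is $\cS$.

\begin{enumerate}
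\item Compute $\kappa$ and $\delta$ by Lemma \ref{lem:read}. If $\delta=0$, then $\cS=\bN$ and we stop. Otherwise $\cS\cap[0,2)=\{0\}$.

\item Treat the integers $2\leq b<\delta$ in increasing order. When $b$ is reached, $\cS\cap[0,b)$ is known. Hence so are its greatest common divisor $d$, the generators $\beta_0,\dots,\beta_{i-1}$ below $b$ (none if $d=0$), the weights $w(0),\dots,w(b)$ and the local minima below $b$. Decide whether $b\in\cS$ as follows.
\begin{enumerate}[label=(\alph*)]
\item If $d\mid b$, then $b\in\cS$ if and only if $b$ is a sum of two elements of $\cS\cap[0,b)$.
\item If $d\nmid b$ and $\gcd(b,d)=1$, then $b\in\cS$ if and only if
$$2\delta=1-\beta_0+\sum_{j=1}^{i-1}(n_j-1)\beta_j+(d-1)b.$$
\item If $d\nmid b$ and $\gcd(b,d)>1$ (this includes $d=0$), then $b\in\cS$ if and only if
$$\kappa(w(b))>2\cdot\#\{\,\text{local minima }x<b\text{ with }w(x)=w(b)\,\}.$$
\end{enumerate}

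\item An integer $\ell\geq\delta$ lies in $\cS$ if and only if $2\delta-1-\ell\notin\cS\cap[0,\delta)$.
\end{enumerate}

\begin{proof}[Proof of the algorithm and of Theorem \ref{thm:main}]
Items \textit{(i)--(iv)} refer to Proposition \ref{prop:classical}. The module is defined in terms of $\cS$, so by \textit{(i)} the theorem follows once the algorithm is shown to be correct. Step (1) is Lemma \ref{lem:read} and step (3) is \textit{(ii)}. It remains to check the three tests.

(a) Here $b$ is not a generator. Indeed, $d\neq0$, so $i\geq1$, and $b=\beta_i$ would give $n_i=1$, contrary to \textit{(iii)}.

(b) Here $d\geq2$, so $1\leq i\leq g$ and $d=l_{i-1}=n_i\cdots n_g$. If $b\in\cS$, then $b=\beta_i$ because $d\nmid b$. In that case $l_i=1$, so $i=g$ by \textit{(iii)}, and the equation is \textit{(iv)}. If $b\notin\cS$, then $\beta_i>b$. By \textit{(iii)} and telescoping,
$$\sum_{j=i}^g(n_j-1)\beta_j\ \geq\ \sum_{j=i}^g(n_j-1)\,n_i\cdots n_{j-1}\,\beta_i\ =\ (d-1)\beta_i\ >\ (d-1)b,$$
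so the equation fails by \textit{(iv)}.

(c) By \eqref{eq:sym}, the map $x\mapsto c-x$ is a weight-preserving bijection from the local minima below $b$ to those above $c-b$. So the inequality says exactly that $[b,c-b]$ contains a local minimum of weight $w(b)$. We have $b-1\notin\cS$, since $\gcd(b,d)>1$ divides $b$ and every element of $\cS$ below $b$. Thus if $b\in\cS$, then $b$ itself is such a local minimum. If $b\notin\cS$, there is none by Proposition \ref{prop:gap}. The proposition applies because either $d=0$, or $1<\gcd(b,d)<d$, in which case $d$ is composite and hence at least $4$.
\end{proof}

\begin{example}
The branches $t\mapsto(t^4,t^7)$ and $t\mapsto(t^4,t^6+t^9)$ have semigroups $\langle4,7\rangle$ and $\langle4,6,15\rangle$, both with $\delta=9$. The nonzero values of $\kappa$ are
$$\kappa(0)=\kappa(-2)=\kappa(-3)=2\qquad\text{and}\qquad\kappa(0)=2,\quad\kappa(-2)=6,$$
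respectively. For both branches, test (c) rejects $2$ and $3$ and accepts $4$, and test (b) rejects $5$. At $b=6$ we have $w(6)=-2$, and $4$ is the only earlier local minimum of this weight. So test (c) asks whether $\kappa(-2)>2$, and here the two runs part. The first rejects $6$ and then accepts $7$, as $18=1-4+3\cdot7$. The second accepts $6$ and then rejects $7$, as $18\neq1-4+6+7$. Both accept $8$ by test (a), and step (3) supplies the rest.
\end{example}

\end{document}
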